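\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fu}{\mathfrak u}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\sll}{\mathfrak{sl}_2}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\D}{D(2|1;\zeta)}
\newcommand{\OO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sing}{\operatorname{Sing}}
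\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\ch}{\operatorname{ch}}

\title[Verma's theorem for Lie superalgebras]{Homomorphisms between Verma modules for general linear and exceptional Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lie superalgebras, Verma modules, singular vectors, Whittaker coinvariants.}
\subjclass[2020]{Primary 17B10}

\begin{document}

\begin{abstract}
We determine all homomorphisms between Verma modules over $\gl(m|n)$, over the exceptional Lie superalgebras $\D$, $G(3)$ and $F(3|1)$, and over $\osp(2|2n)$ and $\osp(M|2)$. The Borel subalgebra is the distinguished one, and the highest weights are arbitrary complex weights of any atypicality. Each space of homomorphisms has dimension at most one. We give an explicit criterion for it to be nonzero, and we decide which homomorphisms are injective.
\end{abstract}

\maketitle

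\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

For a reductive Lie algebra, the homomorphisms between Verma modules are described by theorems of Verma \cite{Ve68} and Bernstein--Gelfand--Gelfand \cite{BGG71}. Such a homomorphism is unique up to a scalar, it is injective if nonzero, and it exists exactly when the two highest weights are joined by a descending chain of reflections.

For basic Lie superalgebras, the strongly typical case reduces to the even subalgebra by the work of Gorelik \cite{Go02}. For atypical weights, much effort has gone into constructing homomorphisms. Musson developed the theory of \v Sapovalov elements and treated sets of orthogonal isotropic roots; see \cite[Chapters 9--10]{Mu12} and \cite{Mu17}. Cheng and Wang \cite{CW17} wrote down the singular vectors attached to all roots of $\D$, and further formulae were found by Sale \cite{Sa19} and by Liu--Luo--Wang \cite{LLW19}. Cheng and Wang also observed that the homomorphism attached to a non-simple even root can have a kernel. In \cite[\S1.4]{CW17} they anticipated a super generalization of Verma's theorem.

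These works concern the homomorphisms attached to given roots. They leave open which other homomorphisms exist, and how large the spaces of homomorphisms are. Character formulae do not settle this, because a composition factor of a Verma module need not come from a singular vector (see \S\ref{sec:example}). To our knowledge, no classification has been available, even for $\gl(m|n)$.

\subsection{The goal}

We classify the homomorphisms between Verma modules, for the distinguished Borel subalgebra and all complex weights, when $\g$ belongs to one of the following two lists:
\begin{enumerate}
\item[(I)] $\gl(m|n)$ and $\osp(2|2n)$;
\item[(II)] $\D$, $G(3)$, $F(3|1)$, and $\osp(M|2)$ with $M\ge3$.
\end{enumerate}

\subsection{The main results and strategy}\label{sec:main}

Let $M_\la$ be the Verma module of highest weight $\la-\rho$. Let $\fl$ be the Levi subalgebra generated by the Cartan subalgebra $\h$ and the even simple roots. We write $\mu\uparrow\la$ if there is a chain
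\[
\la=\la_0,\ \la_1,\ \dots,\ \la_r=\mu\quad(r\ge0),\qquad \la_{i}=s_{\beta_i}\la_{i-1},
\]
in which each $\beta_i$ is a positive root of $\fl$ with $\langle\la_{i-1},\beta_i^\vee\rangle\in\Z_{>0}$.

In case (I), $\fl$ is the whole even subalgebra. In case (II) there is exactly one more positive even root, denoted by $2\delta$. Let $s$ be the reflection in this root, and let $x(\la)=\langle\la,(2\delta)^\vee\rangle$. Put $X^+=\frac12+\Z_{\ge0}$ if $\delta$ is a root, and $X^+=\Z_{>0}$ otherwise.

For $\la\in\h^*$, let $\cS(\la)$ be the finite set consisting of
\begin{itemize}
\item the weights $\la-\sum_{\alpha\in S}\alpha$, where $S$ is a possibly empty set of positive isotropic roots that are orthogonal to $\la$ and to one another;
\item the weight $s\la$, if we are in case (II) and $x(\la)\in X^+$.
\end{itemize}
Recall that $\la$ is \emph{typical} if it is orthogonal to no isotropic root.

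\begin{mainthm}
Let $\g$ be as in \textup{(I)} or \textup{(II)}, and let $\la,\mu\in\h^*$.
\begin{enumerate}
\item We have $\dim\Hom_\g(M_\mu,M_\la)\le1$.
\item We have $\Hom_\g(M_\mu,M_\la)\ne0$ if and only if $\mu\uparrow\la'$ for some $\la'\in\cS(\la)$. In that case every homomorphism factors as $M_\mu\hookrightarrow M_{\la'}\to M_\la$.
\item A nonzero homomorphism $M_\mu\to M_\la$ is injective if and only if $\mu\uparrow\la$ or $\la$ is typical.
\end{enumerate}
\end{mainthm}

For $\gl(m|n)$ the criterion reads as follows. Record $\la$ by its labels $a_i=(\la,\ep_i)$ and $b_l=(\la,\delta_l)$. Choose some disjoint pairs $(i,l)$ with $a_i=b_l$, lower both labels in each pair by one, and then descend in the Bruhat order of $S_m\times S_n$. The weights so obtained are exactly those of the singular vectors. Thus a singular vector lowers each atypical pair at most once, although composition factors can lie much further down.

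The existence of these homomorphisms is essentially contained in the works quoted above, and we include a short proof. The new content is that there are no others. This is shown in three steps.
\begin{enumerate}
\item Reflections in the even simple roots reduce the problem to the case in which $\la$ is antidominant for $\fl$. This is an elementary form of Enright completion \cite{En79} and of the twisting functors of \cite{CM16}.
\item We take Whittaker coinvariants with respect to $\fl$. The leading term of a singular vector then lies in the enveloping algebra of the centralizer of a principal nilpotent element of $\fl$.
\item For $\gl(m|n)$, this leading term survives in two quotients of an exterior algebra, and comparing the two determines the weight. In case (II) the centralizer is very small, and the next order of the equations determines the degree of the singular vector. A rank estimate for subregular nilpotent elements then determines its weight.
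\end{enumerate}
Whittaker coinvariants go back to Kostant \cite{Ko78}. For $\gl(m|n)$ they were studied by Brundan and Goodwin \cite{BG19}, and recently by Hirota \cite{Hi26}. Our proofs use no character formulae for simple $\g$-modules.

\subsection{Some future work}

The theorem does not cover $\osp(M|2n)$ with $M\ge3$ and $n\ge2$. For this family the non-simple even reflections do not commute with the Weyl group of $\fl$, and we have not found a substitute for Section~\ref{sec:II}. We also make no claim about other Borel subalgebras, for which the first step above is only partly available.

\subsection{Organization}

Section~\ref{sec:construct} fixes notation, proves the reflection lemma and constructs the homomorphisms. Section~\ref{sec:Wh} studies the leading terms of singular vectors. Antidominant weights are treated in Section~\ref{sec:I} for case (I), and in Section~\ref{sec:II} for case (II). In Section~\ref{sec:proof} we prove the Main Theorem and spell it out for the principal block of $\D$.

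\section{Construction of homomorphisms}\label{sec:construct}

\subsection{Preliminaries}\label{sec:prelim}

We refer to \cite{CW12,Mu12} for the structure of $\g$. Let $\g=\n^-\oplus\h\oplus\n^+$ be the distinguished triangular decomposition, and let $(\cdot,\cdot)$ be the invariant form. Exactly one simple root $\alpha_0$ is odd, and it is isotropic. Counting the occurrences of $\alpha_0$ gives a grading
\[
\g=\bigoplus_{i=-2}^{2}\g(i),\qquad \g(0)=\fl=\n_\fl^-\oplus\h\oplus\n_\fl^+ .
\]
Put $\fu^\pm=\g(\pm1)\oplus\g(\pm2)$. The subalgebra $\fu^+$ is generated by $\g(1)$. The weights of $\g(\pm1)$ have multiplicity one, and they are permuted by the Weyl group $W_\fl$ of $\fl$.

In case (I) we have $\g(\pm2)=0$. For $\gl(m|n)$ we have $\fl=\gl(V_0)\oplus\gl(V_1)$ and $\g(-1)=\Hom(V_0,V_1)$, where $V_0$ and $V_1$ have weights $\ep_1,\dots,\ep_m$ and $\delta_1,\dots,\delta_n$. For $\osp(2|2n)$, the space $\g(-1)$ is the natural module of $[\fl,\fl]=\mathfrak{sp}(2n)$.

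In case (II) the even subalgebra is $\sll\oplus\fk$, where $\sll=\langle e,h,f\rangle$ belongs to the root $2\delta$, and $\fl=\C h\oplus\fk$. We have $\g(\pm1)=\{y^\pm\mid y\in E\}$ for the following $\fk$-module $E$:
\[
\begin{array}{c|cccc}
\g&\D&G(3)&F(3|1)&\osp(M|2)\\ \hline
\fk&\sll\oplus\sll&G_2&\so(7)&\so(M)\\
E&\C^2\boxtimes\C^2&\C^7&\text{spin module }\C^8&\C^M
\end{array}
\]
There are a nondegenerate invariant symmetric form $q$ on $E$ and an equivariant map $\kappa\colon\Lambda^2E\to\fk$ such that
\begin{equation}\label{eq:brackets}
[f,y^+]=y^-,\qquad [y^-,z^-]=2q(y,z)f,\qquad [y^+,z^-]=q(y,z)h+\kappa(y,z).
\end{equation}
The positive odd roots are the $\delta+\gamma$, where $\gamma$ is a weight of $E$. The zero weight occurs exactly when $\dim E$ is odd. Hence
\[
X^+=\{j/2\mid j\in\Z_{>0},\ j\equiv\dim E \bmod 2\}.
\]
We normalize the form so that $(\delta,\delta)=-1$. Then $(\gamma,\gamma)=1$ for every nonzero weight $\gamma$ of $E$. We write $\la=x\delta+\nu$, where $x=x(\la)$ and $\nu$ is a weight for $\fk$, and we put $d=\frac12\dim E$. Then $(\la-\rho)(h)=x+d-1$.

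The sets $S$ in the definition of $\cS(\la)$ have at most one element unless $\g=\gl(m|n)$.

\subsection{Verma modules}

Let $N_\la$ be the Verma module over $\fl$ with highest weight vector $v_\la$ of weight $\la-\rho$. Then
\[
M_\la=\bigoplus_{j\ge0}U_j\otimes N_\la ,
\]
where $U_j$ is the component of $U(\fu^-)$ of degree $-j$. We say that the elements of $U_j\otimes N_\la$ have \emph{degree} $j$. For any finite-dimensional weight $\fl$-module $F$, the module $F\otimes N_\la$ is free over $U(\n_\fl^-)$. In particular $M_\la$ is free over $U(\n_\fl^-)$.

Let $\Sing_\mu(M)$ be the space of vectors of weight $\mu-\rho$ in $M$ that are killed by $\n^+$. Homomorphisms of either parity are allowed, so that $\Hom_\g(M_\mu,M_\la)=\Sing_\mu(M_\la)$.

We use the following classical facts \cite[Chapters 3--5]{Hu08}. The space $\Hom_\fl(N_\mu,N_\la)$ is nonzero if and only if $\mu\uparrow\la$. Every $N_\la$ has a simple socle. Call $\la$ \emph{antidominant} if $\langle\la,\beta^\vee\rangle\notin\Z_{>0}$ for all positive roots $\beta$ of $\fl$. In that case $N_\la$ is simple and self-dual, so $F\otimes N_\la$ has a dual Verma flag, and
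\begin{equation}\label{eq:tilting}
\dim\Hom_\fl(N_\mu,F\otimes N_\la)=\dim F_{\mu-\la}.
\end{equation}

For $\sll$, let $V(a)$ be the Verma module of highest weight $a-1$. For $a\in\Z_{>0}$ let $P(a)$ be the projective cover of $V(-a)$ in the category $\OO$; its Verma factors are $V(a)$ and $V(-a)$. An object of $\OO$ on which the lowering operator is injective is a direct sum of modules of these two kinds.

\subsection{Reflections in even simple roots}

Throughout this subsection $\beta$ is an even simple root, with root vectors $e_\beta$ and $f_\beta$.

\begin{lem}\label{lem:reflect}
Put $a=\langle\la,\beta^\vee\rangle$ and $c=\langle\mu,\beta^\vee\rangle$, and assume that $a-c\in\Z$.
\begin{enumerate}
\item If $a\notin\Z$, then $\Sing_\mu(M_\la)\cong\Sing_{s_\beta\mu}(M_{s_\beta\la})$.
\item If $a,c\in\Z_{\ge0}$, then $\Sing_\mu(M_\la)\cong\Sing_{s_\beta\mu}(M_\la)=\Sing_{s_\beta\mu}(M_{s_\beta\la})$.
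\end{enumerate}
The same statements hold for the Verma modules over $\fl$.
\end{lem}

\begin{proof}
The operator $f_\beta$ is injective on $M_\la$ and commutes with the simple raising operators other than $e_\beta$.

(1) Let $DM$ be the localization of $M$ at $f_\beta$. For $t\in\C$ let $f_\beta^tDM$ be the twisted localization of \cite[\S4]{Ma00}, which depends only on $t$ modulo $\Z$. If $u\in\Sing_\mu(DM)$, then $e_\beta f_\beta^tu=t(c-t)f_\beta^{t-1}u$. So multiplication by $f_\beta^c$ is a bijection from $\Sing_\mu(DM)$ to $\Sing_{s_\beta\mu}(f_\beta^cDM)$.

In particular, the singular vector $f_\beta^av_\la$ defines a map $DM_{s_\beta\la}\to f_\beta^aDM_\la$. This is an isomorphism, since both sides are free over $U(\n^-)[f_\beta^{-1}]$ on these generators. It follows that $\Sing_\mu(DM_\la)\cong\Sing_{s_\beta\mu}(DM_{s_\beta\la})$.

On $DM_\la/M_\la$ the operator $f_\beta$ is locally nilpotent and the weights are not integral for $\beta$. So this quotient has no nonzero vector killed by $e_\beta$, and all singular vectors of $DM_\la$ lie in $M_\la$. The same holds for $s_\beta\la$, and (1) follows.

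(2) As a module over the copy of $\sll$ attached to $\beta$, the module $M_\la$ is a direct sum of tensor products of $V(a)$ with finite-dimensional modules. These are projective, so they are direct sums of modules $V(b)$ with $b\ge0$ and $P(b)$ with $b>0$. In each of these, $f_\beta^c$ maps the vectors of weight $c-1$ killed by $e_\beta$ bijectively onto the vectors of weight $-c-1$ killed by $e_\beta$. This gives the isomorphism.

The vector $f_\beta^av_\la$ generates a copy of $M_{s_\beta\la}$ in $M_\la$, and the quotient is locally finite over this $\sll$. A vector of weight $-c-1<0$ killed by $e_\beta$ therefore vanishes in the quotient. This gives the equality.
\end{proof}

\begin{lem}\label{lem:S}
We have $\cS(w\la)=w\cS(\la)$ for all $w\in W_\fl$. If $\langle\la,\beta^\vee\rangle\in\Z_{>0}$ and $\la'\in\cS(\la)$ satisfies $\langle\la',\beta^\vee\rangle<0$, then $s_\beta\la'\in\cS(\la)$.
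\end{lem}

\begin{proof}
The first claim holds because $W_\fl$ permutes the positive odd roots and fixes $\delta$.

For the second claim, $\la'$ cannot be $s\la$. So $\la'=\la-\sum_{\alpha\in S}\alpha$ with $\sum_{\alpha\in S}\langle\alpha,\beta^\vee\rangle\ge2$. By inspection of the root systems, this happens only when $\dim E$ is odd, $\beta$ is a weight of $E$, and $S=\{\delta+\beta\}$. The sum is then $2$, so $\langle\la,\beta^\vee\rangle=1$. From $(\la,\delta+\beta)=0$ we get $x(\la)=\frac12\in X^+$. Hence $s_\beta\la'=\la-\delta=s\la$, which lies in $\cS(\la)$.
\end{proof}

\subsection{Existence}

\begin{prop}\label{prop:exist}
If $\mu\uparrow\la'$ and $\la'\in\cS(\la)$, then there are homomorphisms $M_\mu\hookrightarrow M_{\la'}\to M_\la$ with nonzero composite.
\end{prop}

\begin{proof}
The first map is induced from $N_\mu\hookrightarrow N_{\la'}$. Since $M_\la$ is free over $U(\n_\fl^-)$, its composite with any nonzero map $M_{\la'}\to M_\la$ is nonzero. So it is enough to show that $\Sing_{\la'}(M_\la)\neq0$.

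For fixed $\eta$, the condition $\Sing_{\la-\eta}(M_\la)\ne0$ says that a matrix depending polynomially on $\la$ has a kernel. It is therefore Zariski closed. Thus we may assume that $\la$ is generic in the affine subspace defined by the relevant conditions.

Suppose first that $\la'=s\la$ or that $|S|=1$. Then $\la'=\la-r\alpha$ and $2(\la,\alpha)=r(\alpha,\alpha)$, where $\alpha$ is isotropic and $r=1$, or $\alpha=2\delta$ and $\delta$ is not a root, or $\alpha=\delta$ and $r$ is odd. We use the formula for the Shapovalov determinant (\cite{Go04}, \cite[Chapter 10]{Mu12}). For generic $\la$ on this hyperplane, it shows that the Shapovalov form of $M_\la$ is degenerate in weight $\la'-\rho$ and nondegenerate in all higher weights. A vector of weight $\la'-\rho$ in the radical is therefore singular.

It remains to consider $\g=\gl(m|n)$ and $|S|=j\ge2$. For generic $\la$ orthogonal to $S$, no even root is integral on $\la$, and $\pm S$ are the only odd roots orthogonal to $\la$. The same is true of $\la'$. By Lemma~\ref{lem:reflect}(1) we may assume that $S=\{\ep_p-\delta_p\mid p\le j\}$. Pass to the simple system given by the order
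\[
\ep_1,\delta_1,\dots,\ep_j,\delta_j,\ \ep_{j+1},\dots,\ep_m,\ \delta_{j+1},\dots,\delta_n .
\]
This requires only odd reflections in roots that are orthogonal to neither $\la$ nor $\la'$. Such reflections change neither the two Verma modules nor their $\rho$-shifted highest weights. The roots in $S$ are now simple. Applying the product of their negative root vectors to the highest weight vector gives the required singular vector.
\end{proof}

\section{Leading terms of singular vectors}\label{sec:Wh}

\subsection{Whittaker coinvariants}

Fix a character $\chi$ of $\n_\fl^-$ that is nonzero on every simple root vector. Define $\xi\in\n_\fl^+$ by $(\xi,X)=\chi(X)$ for $X\in\n_\fl^-$. Then $\xi$ is a principal nilpotent element of $\fl$. We write $F^\xi$ for the kernel of $\xi$ on an $\fl$-module $F$.

The \emph{height} of a weight vector is its eigenvalue for the half-sum of the positive coroots of $\fl$. Thus $\xi$ raises heights by one, and homomorphisms of $\fl$-modules preserve heights.

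For an $\fl$-module $N$, put
\[
\Wh(N)=N\Big/\sum_{X\in\n_\fl^-}(X-\chi(X))N ,
\]
and let $[u]$ denote the class of $u\in N$. The functor $\Wh$ is exact on the category $\OO$ of $\fl$; see \cite[\S4]{Ko78} and \cite{Ba97}. For finite-dimensional $F$ we identify
\[
F\cong\Wh(F\otimes N_\la),\qquad z\mapsto[z\otimes v_\la].
\]
A nonzero $\fl$-singular vector $u\in F\otimes N_\la$ generates a Verma submodule, so $[u]\ne0$ by exactness. Consequently
\begin{equation}\label{eq:faithful}
\Wh(K)\ne0\quad\text{for every nonzero submodule }K\subset F\otimes N_\la .
\end{equation}

\subsection{The equations for a singular vector}

Consider the homomorphism of $\fl$-modules
\[
\Phi\colon U_j\otimes N_\la\longrightarrow\g(1)^*\otimes U_{j-1}\otimes N_\la,\qquad\Phi(u)(y)=yu ,
\]
and let $K_j$ be its kernel. The singular vectors of degree $j$ in $M_\la$ are exactly the $\fl$-singular vectors in $K_j$. By exactness, $\Wh(K_j)$ is the kernel of
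\[
\Wh(\Phi)\colon U_j\longrightarrow\g(1)^*\otimes U_{j-1}.
\]

Antisymmetrization identifies the $\fl$-module $U(\fu^-)$ with $\Lambda\g(-1)$ in case (I), and with $\Lambda\g(-1)\otimes\C[f]$ in case (II). Let $\{X_i\}$ be a basis of $\fl$ made up of a basis of $\h$ and of root vectors $e_\beta,f_\beta$. For $y\in\g(1)$, $a\in U_j$ and $v\in N_\la$ we have
\begin{equation}\label{eq:AB}
y\,(a\otimes v)=A(a)(y)\otimes v+\sum_iB_i(a)(y)\otimes X_iv ,
\end{equation}
where $A,B_i\colon U_j\to\g(1)^*\otimes U_{j-1}$ do not depend on $\la$. Here $a\mapsto B_i(a)(y)$ is the odd derivation of $U(\fu^-)$ that kills $\g(-2)$ and sends $z\in\g(-1)$ to the coefficient of $X_i$ in $[y,z]$. On the exterior algebra it acts as a contraction.

In the coinvariants we have $[z\otimes f_\beta v_\la]=\chi(f_\beta)[z\otimes v_\la]-[f_\beta z\otimes v_\la]$. Hence $\Wh(\Phi)=\Phi_0+\Phi_1$, where
\begin{equation}\label{eq:Phi}
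\begin{split}
\Phi_0&=A+\sum_{X_i\in\h}(\la-\rho)(X_i)\,B_i-\sum_{X_i\in\n_\fl^-}X_i\circ B_i,\\
\Phi_1&=\sum_i(\xi,X_i)\,B_i .
\end{split}
\end{equation}
The map $\Phi_0$ preserves heights, and $\Phi_1$ raises them by one. Moreover, $a\mapsto\Phi_1(a)(y)$ is the contraction with the linear form
\[
z\longmapsto(\xi,[y,z])=([\xi,y],z)\qquad(z\in\g(-1)).
\]

The \emph{leading term} $\bar w$ of a nonzero element $w\in U_j$ is its component of greatest height.

\begin{lem}\label{lem:leading}
Let $0\ne w\in\Wh(K_j)$.
\begin{enumerate}
\item The leading term $\bar w$ lies in $\Lambda(\g(-1)^\xi)$ in case \textup{(I)}, and in $\Lambda(\g(-1)^\xi)\otimes\C[f]$ in case \textup{(II)}.
\item We have $\Phi_0(\bar w)(y)=0$ for all $y\in\g(1)^\xi$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H$ be the height of $\bar w$, and let $w'$ be the component of $w$ of height $H-1$. The components of heights $H+1$ and $H$ in the equation $\Wh(\Phi)w=0$ are
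\[
\Phi_1\bar w=0,\qquad\Phi_0\bar w+\Phi_1w'=0 .
\]
As $y$ runs over $\g(1)$, the forms $([\xi,y],\cdot)$ run over the annihilator of $\g(-1)^\xi$. So the first equation gives (1). If $[\xi,y]=0$, then $\Phi_1(w')(y)=0$, and the second equation gives (2).
\end{proof}

\subsection{Singular vectors of small degree}

\begin{lem}\label{lem:small}
Let $\la$ be antidominant. If $\Sing_\mu(M_\la)$ is nonzero and has degree at most one, then it is one-dimensional and $\mu\in\cS(\la)$.
\end{lem}

\begin{proof}
Degree zero is clear, since $N_\la$ is simple. In degree one, \eqref{eq:tilting} shows that the dimension is one and that $\mu=\la-\alpha$ for a positive odd root $\alpha$. The Casimir element gives $(\mu,\mu)=(\la,\la)$. If $\alpha$ is isotropic, this says that $(\la,\alpha)=0$. Otherwise $\alpha=\delta$ and $x(\la)=\frac12$, so that $\mu=s\la$.
\end{proof}

\section{Singular vectors for $\gl(m|n)$ and $\osp(2|2n)$}\label{sec:I}

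\begin{thm}\label{thm:I}
Let $\g$ be as in \textup{(I)}, and let $\la$ be antidominant. If $\Sing_\mu(M_\la)\ne0$, then this space is one-dimensional and $\mu\in\cS(\la)$.
\end{thm}

\begin{proof}
Let $j$ be the degree of $\Sing_\mu(M_\la)$. For $\osp(2|2n)$, the space $\g(-1)^\xi$ is a line. So $j\le1$ by Lemma~\ref{lem:leading}(1), and Lemma~\ref{lem:small} applies.

Now let $\g=\gl(m|n)$. We have $U_j=\Lambda^j(V_0^*\otimes V_1)$, with its two natural $\fl$-equivariant projections
\[
\pi\colon U_j\to\Lambda^jV_0^*\otimes S^jV_1,\qquad\pi'\colon U_j\to S^jV_0^*\otimes\Lambda^jV_1 .
\]

\medskip
\noindent{\bf Claim.} Both $\pi$ and $\pi'$ are injective on $\Lambda^j(\g(-1)^\xi)$.
\medskip

The element $\xi$ has a single Jordan block on each of $V_0$ and $V_1$, and $\g(-1)^\xi$ consists of the maps $z\colon V_0\to V_1$ that commute with $\xi$. Choose $\eta\in V_1^*$ that is nonzero on the line $V_1^\xi$. The image of a nonzero $z\in\g(-1)^\xi$ is $\xi$-stable, so it contains $V_1^\xi$. Hence the map $\g(-1)\to V_0^*$, $z\mapsto\eta\circ z$, is injective on $\g(-1)^\xi$. Its $j$-th exterior power is then injective on $\Lambda^j(\g(-1)^\xi)$. This exterior power is $\pi$ followed by the evaluation of $S^jV_1$ at $\eta$, so the claim holds for $\pi$. For $\pi'$, argue in the same way with $z\mapsto z(v)$, where $v$ is a cyclic vector for $\xi$ in $V_0$. The claim is proved.

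Let $0\ne u\in\Sing_\mu(M_\la)$ and put $w=[u]$. By Lemma~\ref{lem:leading}(1) and the claim, $\pi(\bar w)\ne0$. Since $\pi$ preserves heights, $\pi(w)\neq0$, and so $(\pi\otimes1)u\ne0$. The same applies to $\pi'$. We obtain two injections
\begin{align*}
\Sing_\mu(M_\la)&\hookrightarrow\Hom_\fl\big(N_\mu,\ \Lambda^jV_0^*\otimes S^jV_1\otimes N_\la\big),\\
\Sing_\mu(M_\la)&\hookrightarrow\Hom_\fl\big(N_\mu,\ S^jV_0^*\otimes\Lambda^jV_1\otimes N_\la\big).
\end{align*}
The weights of $\Lambda^jV_0^*\otimes S^jV_1$ have multiplicity one. So \eqref{eq:tilting} gives $\dim\Sing_\mu(M_\la)=1$. It also shows that $\mu-\la$ is a weight of both quotients of $U_j$. Therefore
\[
\mu=\la-\sum_{i\in I}\ep_i+\sum_{l\in J}\delta_l
\]
for some \emph{sets} $I$ and $J$ of cardinality $j$. In terms of the labels $a_i=(\la,\ep_i)$ and $b_l=(\la,\delta_l)$, the weight $\mu$ is obtained from $\la$ by subtracting one from each $a_i$ with $i\in I$ and from each $b_l$ with $l\in J$.

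The modules $M_\mu$ and $M_\la$ have the same central character. The functions $\sum_ia_i^r-\sum_lb_l^r$ lie in the image of the Harish-Chandra homomorphism \cite[Chapter 2]{CW12}, so they agree on $\la$ and $\mu$. Thus
\[
\sum_{i\in I}p(a_i)=\sum_{l\in J}p(b_l)
\]
for $p(t)=t^r-(t-1)^r$ and all $r\ge1$. These polynomials span $\C[t]$, so the multisets $\{a_i\}_{i\in I}$ and $\{b_l\}_{l\in J}$ coincide. Choose a bijection $\sigma\colon I\to J$ with $a_i=b_{\sigma(i)}$. The roots $\ep_i-\delta_{\sigma(i)}$ are orthogonal to $\la$ and to one another, and their sum is $\la-\mu$. Hence $\mu\in\cS(\la)$.
\end{proof}

\section{Singular vectors for the exceptional Lie superalgebras and $\osp(M|2)$}\label{sec:II}

In this section $\g$ is as in (II) and $\la=x\delta+\nu$. We identify $\g(\pm1)$ with $E$, so that $U_j=\bigoplus_{r+2k=j}\Lambda^rE\cdot f^k$.

\subsection{Jordan types}\label{sec:Jordan}

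The principal and subregular nilpotent elements of $\fk$ have the following Jordan types on $E$; see \cite{CM93} for the classification of orbits.
\[
\begin{array}{c|c|c}
\fk&\text{principal}&\text{subregular}\\ \hline
\so(2m+1)&(2m+1)&(2m-1,1,1)\\
G_2&(7)&(3,3,1)\\
\sll\oplus\sll=\so(4)&(3,1)&(2,2)\\
\so(2m),\ m\ge3&(2m-1,1)&(2m-3,3)\\
\so(7)\text{ on }\C^8&(7,1)&(4,4)
\end{array}
\]
In particular, a subregular element has at most three Jordan blocks on $E$.

Let $y_1\in E$ be a highest weight vector; it has positive height. If $\dim E$ is odd, then $E^\xi=\C y_1$. If $\dim E$ is even, then $E^\xi=\C y_1\oplus\C y_2$, where $y_2$ spans the trivial summand of $E$ for the principal $\sll$. The vector $y_2$ has height zero, and $q(y_2,y_2)\ne0$.

\subsection{The degree of a singular vector}

\begin{prop}\label{prop:degree}
Let $\la$ be any weight and let $j\ge2$. If $K_j\ne0$, then $x=j/2\in X^+$ and $\dim\Wh(K_j)=1$.
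\end{prop}

\begin{proof}
By \eqref{eq:faithful} there is a nonzero $w\in\Wh(K_j)$. Its leading term is homogeneous for the height. By Lemma~\ref{lem:leading}(1), it is therefore a multiple of one of
\[
f^k,\qquad y_1f^k,\qquad y_2f^k,\qquad (y_1\wedge y_2)f^{k-1},
\]
where $k\ge1$, and where the last two occur only if $\dim E$ is even. We rescale $w$ so that the multiple is one, and examine the cases in turn. From \eqref{eq:brackets} we have
\begin{equation}\label{eq:yf}
[y^+,f^k]=-k\,y^-f^{k-1},\qquad y^-z^-=y\wedge z+q(y,z)f .
\end{equation}

(1) Suppose that $\bar w=f^k$. Then $B_i(\bar w)=0$ for all $i$, so $\Phi_0(\bar w)(y_1)=-k\,y_1f^{k-1}\ne0$. This contradicts Lemma~\ref{lem:leading}(2).

(2) Suppose that $\dim E$ is even and $\bar w=zf^k$ with $z\in\{y_1,y_2\}$. The terms of $\Phi_0$ that involve the $B_i$ lower the exterior degree. By \eqref{eq:yf}, the component of $\Phi_0(\bar w)(y)$ in $\Lambda^2E\cdot f^{k-1}$ is therefore $-k\,(y\wedge z)f^{k-1}$. It is nonzero for a suitable $y\in E^\xi$, which again contradicts Lemma~\ref{lem:leading}(2).

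Two cases remain. Either $\dim E$ and $j$ are even and $\bar w=(y_1\wedge y_2)f^{k-1}$, or they are both odd and $\bar w=y_1f^k$. In each case all nonzero elements of $\Wh(K_j)$ have proportional leading terms, so $\dim\Wh(K_j)=1$. We still have to show that $x=j/2$.

(3) Suppose that $j=2k$ and $\bar w=(y_1\wedge y_2)f^{k-1}$. By \eqref{eq:Phi}, the vector $\Phi_0(\bar w)(y_2)$ depends on $\la$ only through the contraction of $\bar w$ with the form
\[
z\longmapsto(\la-\rho)\big(\text{the $\h$-component of }[y_2^+,z^-]\big).
\]
This form vanishes on $y_1$, for reasons of height. Since $\kappa(y_2,y_2)=0$, its value on $y_2$ is $q(y_2,y_2)(x+d-1)$. Hence
\[
\Phi_0(\bar w)(y_2)=-q(y_2,y_2)\,x\,y_1f^{k-1}+(\text{a vector independent of }\la).
\]
By Lemma~\ref{lem:leading}(2), there is thus at most one value of $x$, the same for all $\nu$, for which $K_{2k}$ can be nonzero. Proposition~\ref{prop:exist} shows that $K_{2k}\ne0$ when $x=k$. So this value is $k$.

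(4) Suppose that $j=2k+1$, that $\dim E$ is odd, and that $\bar w=y_1f^k$. Let $u\in K_j$ be a nonzero singular vector, of weight $\mu-\rho$ with $\mu=(x-j)\delta+\nu'$. We may assume that $[u]=w$. Put $\Delta=(\nu',\nu')-(\nu,\nu)$. The Casimir element of $\g$ gives
\begin{equation}\label{eq:Delta1}
\Delta=(x-j)^2-x^2=j(j-2x).
\end{equation}

We derive a second formula for $\Delta$. Write $u=\sum_ru_rf^{(j-r)/2}$ with $u_r\in\Lambda^rE\otimes N_\la$. Each $u_r$ is killed by $\n_\fl^+$. Define an endomorphism $\Omega$ of $E\otimes N_\la$ by
\[
(q(y,\cdot)\otimes1)\,\Omega(z\otimes v)=\kappa(y,z)v .
\]
Take the coefficient of $f^k$ in the equations $y^+u=0$, for $y\in E$. The contractions $B_i$ in \eqref{eq:AB} contribute to this coefficient only through $u_1$. Using \eqref{eq:brackets} and \eqref{eq:yf}, we obtain
\begin{equation}\label{eq:u1}
(x+d-1-k+\Omega)\,u_1+\sum_{r\ge3}(\varphi_r\otimes1)\,u_r=0 ,
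\end{equation}
where the $\varphi_r\colon\Lambda^rE\to E$ are $\fk$-equivariant linear maps coming from $A$.

The operator $\Omega$ is a multiple of the split Casimir operator of $\fk$. So it acts on the $\fk$-singular vector $u_1$ by an affine function of $\Delta$, whose coefficients do not depend on $\la$. We find this function by testing on $f_{\alpha_0}v_\la$, where $\alpha_0=\delta+\gamma_0$. For this vector $\Delta=1-2(\nu,\gamma_0)$, and $e_{\alpha_0}f_{\alpha_0}v_\la$ is a fixed nonzero multiple of $(\la,\alpha_0)v_\la=((\nu,\gamma_0)-x)v_\la$. Comparing the coefficients of $x$, we see that $x+d-1+\Omega$ acts by $x+\frac12(\Delta-1)$.

Now apply $\Wh$ to \eqref{eq:u1}. The leading term of $[u_1]$ is $y_1$. For $r\ge3$, all components of $[u_r]$ have height less than that of $y_1$. The coefficient of $y_1$ therefore gives $x-k+\frac12(\Delta-1)=0$, that is,
\[
\Delta=j-2x .
\]
Together with \eqref{eq:Delta1} this yields $(j-1)(j-2x)=0$. Since $j\ge2$, we conclude that $x=j/2$.
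\end{proof}

\subsection{The weight of a singular vector}

\begin{prop}\label{prop:weight}
Let $\la$ be antidominant. If $\Sing_\mu(M_\la)$ is nonzero and has degree $j\ge2$, then $\mu=s\la$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:degree} we have $x=j/2\in X^+$ and $\dim\Wh(K_j)=1$. By \eqref{eq:faithful}, any two nonzero submodules of $K_j$ intersect nontrivially. A nonzero vector of $\Sing_\mu(M_\la)$ generates a copy of $N_\mu$ in $K_j$. By Proposition~\ref{prop:exist}, $K_j$ also contains a copy of $N_{s\la}$, and this module is simple. Hence $N_{s\la}$ is the socle of $N_\mu$. Assume that $\mu\ne s\la$. We shall reach a contradiction in three steps.

\smallskip
\emph{Step 1: an integrable quotient.} In this proof $\sll$ means $\langle e,h,f\rangle$. Let $M'$ be the sum of all $\sll$-submodules of $M_\la$ that have no nonzero locally finite quotient. The $\sll$-module $\g\otimes M'$ has no such quotient either, so $M'$ is a $\g$-submodule.

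Each $\fk$-weight space of $M_\la$ is a finite direct sum of modules $V(a)$ and $P(a)$ with $a\in\Z$. The part of $M'$ in $V(a)$ is $V(-|a|)$, and its part in $P(a)$ is all of $P(a)$. So $M_\la/M'$ is locally finite over $\sll$. Moreover, in each summand the character of $M'$ is at most the character obtained by replacing every Verma factor $V(a)$ by $V(-a)$. As a character of $\sll\oplus\fk$ we have
\[
\ch M_\la=\sum_{r=0}^{2d}\ch V(x+d-r)\cdot\ch_\fk(\Lambda^rE\otimes N_\la).
\]
Hence, coefficient by coefficient,
\[
\ch M'\le\sum_{r=0}^{2d}\ch V(r-x-d)\cdot\ch_\fk(\Lambda^rE\otimes N_\la).
\]
The largest weight of $h$ on the right is $p=d-1-x$. It comes only from $r=2d$, where $\Lambda^{2d}E$ is trivial. Now $h$ acts on $N_\mu$ by $x+d-1-j=p$. So $\ch(M'\cap N_\mu)\le\ch N_{s\la}$, and therefore $M'\cap N_\mu\subset N_{s\la}$. The image $\bar N$ of $N_\mu$ in $M_\la/M'$ thus maps onto the nonzero module $N_\mu/N_{s\la}$.

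\smallskip
\emph{Step 2: minors in the annihilator.} The $\g$-module generated by $\bar N$ is $U(\fu^-)\bar N$. It is locally finite over $\sll$, and its largest $h$-weight is $p$. So $p\ge0$, and all its $h$-weights are at least $-p$. Put
\[
r=2p+1=\dim E-1-j .
\]
Then every product of $r$ elements of $\g(-1)$ kills $\bar N$.

Let $z_1,\dots,z_r,z_1',\dots,z'_r\in E$. Since $\fu^+\bar N=0$, the element
\[
z_1^+\cdots z_r^+\,(z'_1)^-\cdots(z_r')^-
\]
acts on $\bar N$ as an element of $U(\fk)$ of filtration degree at most $r$. By \eqref{eq:brackets}, its symbol in degree $r$ is $\pm\det\big(\kappa(z_a,z'_b)\big)\in S^r(\fk)$. This element of $U(\fk)$ annihilates $N_\mu/N_{s\la}$, so the determinant vanishes on the associated variety $Z\subset\n_\fl^+$ of that module. Here $\fk^*$ is identified with $\fk$ by the invariant form of $\g$.

For $\xi'\in\fk$, the number $(\xi',\kappa(z,z'))$ is a fixed nonzero multiple of $q(\xi'z,z')$. Hence every $\xi'\in Z$ acts on $E$ with rank at most
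\begin{equation}\label{eq:rank}
r-1=\dim E-2-j\le\dim E-4 .
\end{equation}

\smallskip
\emph{Step 3: the associated variety.} We have $N_\mu/N_{s\la}\cong U(\n_\fl^-)/U(\n_\fl^-)\theta$ for a non-scalar weight vector $\theta$. So $Z$ is the hypersurface in $\n_\fl^+$ defined by the symbol of $\theta$, and it is stable under the Borel subgroup of the adjoint group of $\fk$.

The principal nilpotent elements of $\n_\fl^+$ form the open orbit of this Borel subgroup. The complement of that orbit is the union of the nilradicals of the minimal parabolic subalgebras, and each of these nilradicals is a hyperplane. So $Z$ contains one of them, and hence contains a subregular nilpotent element. By \S\ref{sec:Jordan}, this element has rank at least $\dim E-3$ on $E$. This contradicts \eqref{eq:rank}.
\end{proof}

\begin{thm}\label{thm:II}
Let $\g$ be as in \textup{(II)}, and let $\la$ be antidominant. If $\Sing_\mu(M_\la)\ne0$, then this space is one-dimensional and $\mu\in\cS(\la)$.
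\end{thm}

\begin{proof}
In degree at most one this is Lemma~\ref{lem:small}. In degree $j\ge2$, Propositions~\ref{prop:degree} and \ref{prop:weight} give $\mu=s\la\in\cS(\la)$. The map $u\mapsto[u]$ embeds $\Sing_\mu(M_\la)$ in the line $\Wh(K_j)$.
\end{proof}

\section{Homomorphisms for arbitrary weights}\label{sec:proof}

\subsection{Proof of parts (1) and (2) of the Main Theorem}

Assume that $\Sing_\mu(M_\la)\ne0$. We show that this space is a line and that $\mu\uparrow\la'$ for some $\la'\in\cS(\la)$. The remaining assertions in (1) and (2) then follow from Proposition~\ref{prop:exist}.

We use induction on the number of positive roots $\beta$ of $\fl$ with $\operatorname{Re}\langle\la,\beta^\vee\rangle>0$. If there are none, then $\la$ is antidominant, and Theorem~\ref{thm:I} or Theorem~\ref{thm:II} applies. Otherwise there is a simple such root $\beta$, and the number in question is smaller for $s_\beta\la$. Note that $\langle\la-\mu,\beta^\vee\rangle\in\Z$.

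Suppose that $\langle\la,\beta^\vee\rangle\notin\Z$. By Lemma~\ref{lem:reflect}(1) we have $\Sing_\mu(M_\la)\cong\Sing_{s_\beta\mu}(M_{s_\beta\la})$. By induction and Lemma~\ref{lem:S}, this space is a line, and $s_\beta\mu\uparrow s_\beta\la'$ for some $\la'\in\cS(\la)$. Lemma~\ref{lem:reflect}(1), applied to $\fl$, gives $\mu\uparrow\la'$.

Suppose that $\langle\la,\beta^\vee\rangle\in\Z_{>0}$. For a weight $\eta$ that is integral for $\beta$, write $\{\eta,s_\beta\eta\}=\{\eta^+,\eta^-\}$ with $\langle\eta^+,\beta^\vee\rangle\ge0$ and $\eta^-=s_\beta\eta^+$. By Lemma~\ref{lem:reflect}(2) we have
\[
\Sing_\mu(M_\la)\cong\Sing_{\mu^-}(M_{s_\beta\la}).
\]
By induction this space is a line, and $\mu^-\uparrow s_\beta\eta$ for some $\eta\in\cS(\la)$. By Lemma~\ref{lem:S} we have $\eta^+\in\cS(\la)$. Since $s_\beta\eta\uparrow\eta^+$, we get $\mu^-\uparrow\eta^+$. Lemma~\ref{lem:reflect}(2), applied to $\fl$, gives $\mu^+\uparrow\eta^+$ as well. Thus $\mu\uparrow\eta^+$, and the induction is complete.
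\qed

\subsection{Proof of part (3) of the Main Theorem}

Let $\psi\colon M_\mu\to M_\la$ be nonzero. If $\mu\uparrow\la$, then by part (1) the map $\psi$ is induced from $N_\mu\hookrightarrow N_\la$, so it is injective.

Next let $\la$ be typical, and assume that $\mu\uparrow\la$ fails. By part (2) we are in case (II), with $\mu\uparrow s\la$ and $x(\mu)<0$. The weight $\mu$ is typical too, so $\cS(\mu)=\{\mu\}$. Hence all singular vectors of $M_\mu$ lie in $N_\mu$. The map $\psi$ is injective on $N_\mu$, because $M_\la$ is free over $U(\n_\fl^-)$. So $\ker\psi$ contains no singular vector, and it is zero.

Finally, let $\la$ be atypical, and assume that $\mu\uparrow\la$ fails. Then $\psi$ factors through a map $\psi'\colon M_{\la'}\to M_\la$ with $\la\ne\la'\in\cS(\la)$. In each degree, $M_\mu$ and $M_{\la'}$ have the same Whittaker coinvariants. By \eqref{eq:faithful}, every nonzero submodule of $M_{\la'}$ therefore meets $M_\mu$. So it is enough to show that $\ker\psi'\ne0$.

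In case (I) the degrees are bounded and $\psi'$ raises them. So $\psi'$ kills the part of $M_{\la'}$ of top degree.

In case (II), part (2) shows that the singular vectors of $M_\la$ can only have degree $0$, $1$ or $2x$, where $x=x(\la)$. If $\la'=s\la$, then $\la'$ is atypical, so $M_{\la'}$ has a singular vector of degree one. Its image has degree $2x+1\ge2$, and hence is zero.

The remaining possibility is $\la'=\la-\alpha$ with $\alpha$ isotropic. For every $t\in\C$, the weight $\la+t\alpha$ is orthogonal to $\alpha$. By Proposition~\ref{prop:exist}, a certain linear system with coefficients in $\C[t]$ has a nonzero solution for every $t$. So there is a nowhere vanishing polynomial map $t\mapsto\theta(t)\in U(\n^-)_{-\alpha}$ such that $\theta(t)v_{\la+t\alpha}$ is singular. The vector $\theta(t-1)\theta(t)v_{\la+t\alpha}$ is then singular of degree two, so it vanishes whenever $x+t\ne1$. By continuity it vanishes for all $t$. By part (1) we may assume that $\psi'(v_{\la'})=\theta(0)v_\la$. Then $\psi'$ kills the nonzero vector $\theta(-1)v_{\la'}$.
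\qed

\subsection{The principal block of $\D$}\label{sec:example}

As in \cite{CW17}, write $(x,y,z)$ for $x\delta+y\ep_1+z\ep_2$. For integral weights, $\mu\uparrow\la$ means that $\mu$ is obtained from $\la$ by changing the signs of some positive entries among the last two coordinates. For $n\ge1$ and signs $\sigma,\tau$, the Main Theorem gives the following table, which is valid for every $\zeta$.
\[
\begin{array}{c|c}
\la&\cS(\la)\setminus\{\la\}\\ \hline
(n,\sigma n,\tau n)&(-n,\sigma n,\tau n),\quad\big(n-1,\sigma(n-1),\tau(n-1)\big)\\
(-n,\sigma n,\tau n)&\big(-n-1,\sigma(n+1),\tau(n+1)\big)\\
(0,0,0)&(-1,\pm1,\pm1)
\end{array}
\]

\begin{rem}
By \cite[\S3.7]{CW17}, the simple quotient of $M_{(-n-1,-n-1,-n-1)}$ is a composition factor of $M_{(n,-n,-n)}$. The table shows that there is no nonzero homomorphism between these two Verma modules. So the classical equivalence between composition factors and homomorphisms fails.
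\end{rem}

\begin{rem}
In \cite[\S3.4]{CW17} the element of $U(\n^-)$ that defines $M_{(-1,1,1)}\to M_{(1,1,1)}$ is shown to be a zero divisor. Part (3) of the Main Theorem shows that this is a general phenomenon. For every $\g$ in (II) and every $\la$ with $x(\la)\in X^+$, the homomorphism $M_{s\la}\to M_\la$ has a kernel exactly when $\la$ is atypical.
\end{rem}

\end{document}
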